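\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem*{icorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\RG}{R\Gamma}
\newcommand{\oA}{\overline{A}}
\newcommand{\oL}{\overline{\LL}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{\mathsf{Bar}}

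\begin{document}

\title[Gelfand--Fuks cohomology over the integers]{Gelfand--Fuks cohomology over the integers\\ and the universal formal group law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, over any commutative ring, the cohomology of the automorphism group scheme of the pointed formal $n$-disc with coefficients in the exterior powers of the cotangent space. Its elements are the universal characteristic classes of smooth $n$-dimensional schemes in Hodge cohomology. For the $j$-th exterior power, the cohomology is free and concentrated in degree $j$. Over $\Z$, it consists of the rational polynomials in Chern classes whose intersection numbers with divisors are always integers. The dual groups form the ring obtained from the Lazard ring by adjoining the coefficients of $\tau\log(u)$, where $\log$ is the logarithm of the universal formal group law. It follows that the Gelfand--Fuks description by Chern classes remains valid in characteristic $p$ exactly when $n\ge\lfloor pj/(p-1)\rfloor$.
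\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two classical results on Chern classes}
This paper brings together two theorems about the Chern classes of a tangent bundle. The first belongs to the theory of Gelfand and Fuks \cite{GF}. Let $G_n$ be the group scheme of formal changes of $n$ coordinates that fix the origin, and let $\Omega$ be the cotangent space at the origin. By the construction of Gelfand and Kazhdan \cite{GK}, an element of $H^i(G_n,\Lambda^j\Omega)$ is a universal formula, in terms of jets of transition functions, for a class in $H^i(X,\Omega^j_X)$ on every smooth $n$-dimensional variety $X$. In characteristic zero, the polynomials in Chern classes are the only such formulas, and they satisfy no relations in weights $j\le n$ \cite{GF,Losik,FuksBook}.

The second theorem is that of Milnor, Novikov, and Quillen, see \cite{Ravenel,Stong}. The Chern numbers of smooth projective varieties satisfy many congruences, and the collections of Chern numbers that occur span the Lazard ring. For example, $c_1$ is even on a curve, and $c_1^2+c_2$ is divisible by $12$ on a surface.

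\subsection{Universal classes over the integers}
The group scheme $G_n$ is defined over $\Z$, so one may ask for the universal classes over $\Z$ or in characteristic $p$. The answer cannot be the same as over $\Q$: already for $n=1$, the cocycle $f''(0)/f'(0)$ representing $c_1$ is divisible by $2$. Three questions arise. Are there classes with $i\ne j$? Is there torsion? Which congruences between Chern numbers come from local formulas?

We know of no earlier answer for general $n$ and $j$. The stable computations of Fuks \cite{FuksStable} and Dotsenko \cite{Dotsenko}, their geometric interpretation by Kapranov \cite{Kapranov}, and the finiteness theorem of Feigin, Kanel-Belov, and Khoroshkin \cite{FKK} all concern characteristic zero. There one can replace the group by its Lie algebra, and $\GL_n$ has no higher cohomology. Neither is true over $\Z$. Among results in neighbouring directions, Toledo and Tong \cite{TT} gave a local \v{C}ech formula for the Todd class, and Buchstaber and Shokurov \cite{BS} related formal diffeomorphisms of the line to complex cobordism. Totaro \cite{Totaro} studied the Hodge cohomology of classifying stacks of reductive groups in positive characteristic. The relations between topological characteristic classes of manifolds of a fixed dimension were studied by Brown and Peterson \cite{BP}.

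\subsection{The main result}
Let $\LL$ be the Lazard ring, and write the logarithm of the universal formal group law as $\log(u)=u+m_1u^2+m_2u^3+\cdots$.

\begin{itheorem}[Th.~\ref{th:main}]
Let $0\le j\le n$. Over $\Z$, we have $H^i(G_n,\Lambda^j\Omega)=0$ for $i\neq j$. The group $H^j(G_n,\Lambda^j\Omega)$ is the lattice of those $P\in\Q[c_1,c_2,\ldots]$ of weight $j$ for which
\[
\int_X P(X)\,c_1(\cL_1)\cdots c_1(\cL_{n-j})\in\Z
\]
for all smooth projective schemes $X$ of relative dimension $n$ over $\Z$ and all line bundles $\cL_i$ on $X$. Its dual is the part of weight $j$ and of degree $n-j$ in $\tau$ of the ring
\[
\MM=\LL[\tau,\tau m_1,\tau m_2,\ldots]\subset(\LL\otimes\Q)[\tau].
\]
The cohomology over any commutative ring is obtained by extension of scalars.
\end{itheorem}

Thus there is no torsion and nothing off the diagonal, and every congruence has a unique local explanation. The Betti numbers do not depend on the characteristic, but the role of the Chern classes does.

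\begin{icorollary}[Cor.~\ref{cor:range}]
Let $0\le j\le n$. Over a field of characteristic $p$, the monomials in Chern classes form a basis of $H^j(G_n,\Lambda^j\Omega)$ if and only if $n\ge\lfloor pj/(p-1)\rfloor$.
\end{icorollary}

\subsection{The method}
The proof has a stable and an unstable part. For large $n$, we reduce the computation to the cohomology of matrix groups over nilpotent algebras. In characteristic zero, this reduction corresponds to the passage from wheel graphs to cyclic homology in \cite{Dotsenko}; we obtain it from open orbits in spaces of jets.

We then assemble the homology for all $n$ and $j$ into one commutative algebra, and compute its derived quotient by the part with $j=n$. The use of multiplicative structure to study unstable homology is in the spirit of Galatius, Kupers, and Randal-Williams \cite{GKRW}. The quotient turns out to be governed by the Andr\'e--Quillen homology of a divided power algebra. This gives enough control of generators and relations to identify the algebra with $\MM$.

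\subsection*{Structure of the paper}
Section~\ref{sec:recoll} fixes notation and states the known results that we use. Section~\ref{sec:M} describes the ring $\MM$ geometrically and by generators and relations. Section~\ref{sec:main} contains the proof of the main theorem and its consequences. Section~\ref{sec:discussion} lists some questions that remain open.

\section{Recollections}\label{sec:recoll}

Unless stated otherwise, the ground ring $R$ is $\Z$, $\Z_{(p)}$, or a field. Group schemes and their modules are flat over $R$, and $\RG(H,M)$ is the Hochschild complex computing rational cohomology; we refer to \cite{Jantzen} for this theory. The shift $[1]$ raises the homological degree by one. A complex is \emph{discrete} if its homology is concentrated in degree zero.

\subsection{Automorphisms of the formal disc}
Let $\m$ be the ideal $(x_1,\ldots,x_n)$ of $R[[x_1,\ldots,x_n]]$, and let $G_n$ be the group scheme of continuous automorphisms preserving $\m$. We put $\Omega=\m/\m^2$ and $\omega=\Lambda^n\Omega$. We have $G_n=\GL_n\ltimes U_n$ with $U_n$ prounipotent. The quotient of $G_n$ acting faithfully on $\m/\m^{N+1}$ is denoted $G_n^{(N)}$.

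The centre of $\GL_n$ grades every $G_n$-module. We call this grading the \emph{Euler degree}. It equals $1$ on $\Omega$ and is negative on the continuous dual $\m^\vee$.

\begin{lemma}\label{lm:degree}
Let $H=H_0\ltimes N$, and let $\Gm$ be a central subgroup of $H_0$. For every $H$-module $M$, we have
\[
\RG(H,M)\simeq\RG\bigl(H_0,(M\otimes\cO(N)^{\otimes\bullet})_0\bigr),
\]
where the subscript denotes the part of degree zero for $\Gm$. If $M$ has non-positive degrees and the augmentation ideal of $\cO(N)$ has negative degrees, then restriction to $H_0$ followed by projection gives $\RG(H,M)\simeq\RG(H_0,M_0)$.
\end{lemma}

\begin{proof}
We have $\RG(H,M)\simeq\RG(H_0,\RG(N,M))$, and a module on which a central torus acts by a nontrivial character has no cohomology. Under the additional hypotheses, the normalized complex of $N$ reduces in degree zero to $M_0$.
\end{proof}

We apply this to $G_n=\GL_n\ltimes U_n$. Suppose that $M$ has Euler degrees at most $d$ and graded components of finite rank. Then $\RG(G_n,M)$ depends only on the submodule of non-negative Euler degrees, and it can be computed using $G_n^{(N)}$ for any large $N$. It is the cohomology of $\GL_n$ with coefficients in a bounded complex of modules of finite rank, so it is a perfect complex \cite[II.4 and II.B]{Jantzen}. Its formation commutes with derived base change. In particular, $\RG(G_n,R)\simeq R$.

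We shall also use the spectral sequence of a homogeneous space \cite[I.4.5, I.5.12]{Jantzen}. If $H\subset G$ are group schemes of finite type, $G/H$ is a scheme, and $M$ is a $G$-module, it reads
\begin{equation}\label{eq:orbit}
H^a\bigl(G,M\otimes H^b(G/H,\cO)\bigr)\Longrightarrow H^{a+b}(H,M).
\end{equation}

\subsection{Characteristic classes}\label{sec:classes}
Let $X$ be smooth of relative dimension $n$ over an $R$-scheme. The formal coordinate systems at the points of $X$ form a Zariski locally trivial $G_n$-torsor. This gives an exact functor $M\mapsto M_X$ of associated bundles and natural maps $\RG(G_n,M)\to\RG(X,M_X)$. We write $u(X)$ for the image of a class $u$.

Over $\Q$, the cohomology $H^\bullet(G_n,\Lambda^j\Omega)$ is that of the Lie algebra of formal vector fields, relative to $\mathfrak{gl}_n$, with coefficients in formal $j$-forms. For $j\le n$ it is concentrated in degree $j$, where it equals the weight $j$ part $\Q[c]_j$ of $\Q[c_1,c_2,\ldots]$; see \cite{GF,Losik} and \cite[\S2.2]{FuksBook}. Here $c_i$ is obtained by applying the $i$-th elementary invariant polynomial to the cocycle given by the quadratic terms of a change of coordinates. These classes satisfy the Whitney formula on $G_a\times G_b\subset G_{a+b}$, and $c_i(X)$ is the Chern class of the tangent bundle.

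The classes $c_i$ lift to $\Z$ by Grothendieck's construction. Let $\mathbb{P}$ be the central fibre of the projectivized tangent bundle of the disc, and let $\widetilde\Omega$ be the restriction to $\mathbb{P}$ of the sheaf of $1$-forms on that projectivized bundle. There is an equivariant exact sequence
\[
0\to\Omega\otimes\cO_{\mathbb{P}}\to\widetilde\Omega\to\Omega^1_{\mathbb{P}}\to0.
\]
The Atiyah class of $\cO(1)$ gives $h\in H^1_{G_n}(\mathbb{P},\widetilde\Omega)$. The image of $h^{n-1+j}$ in
\[
H^{n-1+j}_{G_n}(\mathbb{P},\Omega_{\mathbb{P}}^{n-1}\otimes\Lambda^j\Omega)=H^j(G_n,\Lambda^j\Omega)
\]
is an integral class whose value on every $X$ is the $j$-th Segre class. Elements of $\Q[c]_j$ are detected on products of projective spaces of total dimension $n$, so over $\Q$ this class is the Segre polynomial. The Segre polynomials generate $\Z[c_1,c_2,\ldots]$, which gives the required lifts.

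\subsection{Polynomial functors}
We use strict polynomial functors in the sense of Friedlander and Suslin \cite{FS}, with values in projective $R$-modules. Those of degree $d$ have the projective generators $\Gamma^\lambda=\Gamma^{\lambda_1}\otimes\Gamma^{\lambda_2}\otimes\cdots$, where $\lambda$ is a partition of $d$, and each of them has a finite projective resolution \cite{AB}.

Let $K^\bullet$ be the cosimplicial module with normalization $R[-1]$, and let $E_\bullet$ be the dual simplicial module. For a free module $W$, there are natural quasi-isomorphisms
\begin{equation}\label{eq:koszul}
\begin{aligned}
S^d(W\otimes E_\bullet)&\simeq\Lambda^dW[d], &\qquad \Lambda^d(W\otimes E_\bullet)&\simeq\Gamma^dW[d],\\
\Gamma^d(W\otimes K^\bullet)&\simeq\Lambda^dW[-d], & \Lambda^d(W\otimes K^\bullet)&\simeq S^dW[-d].
\end{aligned}
\end{equation}
They respect products up to sign. The first line computes the bar constructions of the symmetric and exterior algebras \cite[I.4.3.2]{Illusie}, and the second line is dual to it.

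Write $\mathbb{S}=\bigoplus_{d\ge1}S^d$ for the monad of non-unital commutative algebras. For such an algebra $\fa$, flat over $R$, the simplicial module $\Br_q(\fa)=\mathbb{S}^{\circ q}(\fa)$ computes the Andr\'e--Quillen homology of $R\oplus\fa$ with coefficients in $R$ \cite{Quillen}. This homology takes tensor products to direct sums. For a complete intersection it is computed by the Jacobian matrix at the origin. For a free algebra, $\Br_\bullet(\fa)$ is a resolution of $\fa/\fa^2$.

\subsection{Invariants of matrices}\label{sec:matrices}
Over a field, the module of polynomial functions of degree $d$ on tuples of $n\times n$ matrices has a good filtration under conjugation. Its invariants are spanned by products of coefficients of characteristic polynomials of monomials in the matrices \cite{Donkin}. Consequently, its higher $\GL_n$-cohomology vanishes, the dimension of its invariants is the same as in characteristic zero, and restriction of invariants from $n+1$ to $n$ is onto. By the second fundamental theorem in characteristic zero \cite{Procesi}, this restriction is an isomorphism for $n\ge d$.

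\subsection{The Lazard ring}
Let $\BB=\Z[b_1,b_2,\ldots]$ with $b_i$ of weight $i$, and put $b(z)=1+b_1z+b_2z^2+\cdots$. We identify $\BB_j$ with the dual of $\Z[c]_j$ by evaluating a linear functional on $\prod_i b(z_i)^{-1}$, where the $z_i$ are the Chern roots. Let $\log(u)=\sum_{i\ge0}m_iu^{i+1}$ be the compositional inverse of $zb(z)$, so that $m_0=1$ and $\BB=\Z[m_1,m_2,\ldots]$. The following facts can be found in \cite{Stong} and \cite[Ch.~4 and App.~A2]{Ravenel}.

The Lazard ring $\LL\subset\BB$ is generated by the classes of projective spaces and Milnor hypersurfaces, all of which are smooth and projective over $\Z$. We have $[\mathbb{P}^i]=(i+1)m_i$.

Localize at a prime $p$, put $\ell_k=m_{p^k-1}$, and define the Hazewinkel elements $v_k$ by
\begin{equation}\label{eq:haz}
p\ell_k=\sum_{0\le i<k}\ell_iv_{k-i}^{p^i},\qquad k\ge1.
\end{equation}
There are elements $a_i$ of weight $i$, for $i$ not of the form $p^k-1$, such that
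\[
\LL_{(p)}=\Z_{(p)}[a_i,v_k],\qquad \BB_{(p)}=\Z_{(p)}[a_i,\ell_k]\qquad(k\ge1)
\]
are polynomial rings. By Cartier's theorem, $\log(u)=\sum_{k\ge0}\ell_k\,\phi(u)^{p^k}$ for some series $\phi$ with coefficients in $\LL_{(p)}$.

\section{Characteristic numbers and the universal logarithm}\label{sec:M}

In this section, we study the ring $\MM=\LL[\tau m_0,\tau m_1,\ldots]\subset\BB[\tau]$. We call the degree in $\tau$ the \emph{excess}, and we regard the component $\MM_{s,j}$ of excess $s$ and weight $j$ as a subgroup of $\BB_j$. Thus
\[
\LL_j=\MM_{0,j}\subset\MM_{1,j}\subset\cdots,\qquad \MM_{s,j}=\BB_j\ \text{ for } s\ge j.
\]

\subsection{Geometric generators}
Let $X$ be smooth and projective of relative dimension $s+j$ over $\Z$, with line bundles $\cL_1,\ldots,\cL_s$. The functional $P\mapsto\int_XP(X)c_1(\cL_1)\cdots c_1(\cL_s)$ is an element of $\BB_j$. We call it a \emph{geometric class of excess $s$}.

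\begin{proposition}\label{prop:geom}
The group $\MM_{s,j}$ is spanned by geometric classes of excess $s$. The class of $(\mathbb{P}^{j+1},\cO(1))$ belongs to $\MM_{1,j}$.
\end{proposition}

\begin{proof}
The class of $(\mathbb{P}^{j+1},\cO(1))$ is the coefficient of $z^j$ in $b(z)^{-j-2}$. Substituting $u=zb(z)$, we find that it equals
\[
\operatorname{Res}\frac{z\,dz}{(zb(z))^{j+2}}=\operatorname{Res}\frac{\log(u)\log'(u)\,du}{u^{j+2}}.
\]
The series $\log'(u)=\sum_i[\mathbb{P}^i]u^i$ is invertible over $\LL$. Hence these classes span the same $\LL$-module as the $m_i$. A product of geometric classes is geometric, and the result follows.
\end{proof}

\subsection{Generators and relations}
In this subsection everything is localized at $p$. Let $e_k$ be a variable of excess $1$ and weight $p^k-1$, and put
\[
r_k=pe_k-\sum_{0\le i<k}e_iv_{k-i}^{p^i},\qquad \MM^h=\LL[e_0,\ldots,e_h]/(r_1,\ldots,r_h).
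\]

\begin{proposition}\label{prop:pres}
The Koszul complex of $r_1,\ldots,r_h$ is a resolution of $\MM^h$. The map $\MM^h\to\MM$ given by $e_k\mapsto\tau\ell_k$ is injective, and it is bijective in weights less than $p^{h+1}-1$.
\end{proposition}

\begin{proof}
Consider a common zero of $r_1,\ldots,r_h$ in a field of characteristic $p$. Let $a$ and $c$ be the least indices with $e_a\ne0$ and $v_c\neq0$. If $a+c\le h$, then $r_{a+c}=-e_av_c^{p^a}\ne0$. So the zero set is contained in the union of the subspaces
\[
e_0=\cdots=e_{a-1}=v_1=\cdots=v_{h-a}=0,\qquad 0\le a\le h,
\]
each of codimension $h$. The sequence is therefore regular modulo $p$.

In each excess and weight, the Koszul complex consists of free $\Z_{(p)}$-modules of finite rank. It follows that it is a resolution and that $\MM^h$ is torsion free. The map to $\MM$ exists by \eqref{eq:haz}. After inverting $p$ it is the identity of $(\LL\otimes\Q)[\tau]$, so it is injective. Finally, Cartier's theorem shows that every $m_i$ is an $\LL$-linear combination of the $\ell_k$, which gives the last assertion.
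\end{proof}

\section{Cohomology of automorphism groups of formal discs}\label{sec:main}

\subsection{The stable cohomology}
We begin with the case of large $n$. No explicit range is needed, since the main theorem will provide the optimal one.

\begin{proposition}\label{prop:stable}
Let $R$ be a field, and let $i\ne j$. Then $H^i(G_n,\Lambda^j\Omega)=0$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Let $\fa$ be a finite-dimensional, positively graded, non-unital commutative algebra. The group $G_n$ acts on the affine space $X_\fa=\fa^n$ of continuous homomorphisms $\m\to\fa$. By the chain rule, the Jacobian matrix of $g\in G_n$ at $x\in X_\fa$ defines a morphism from the action groupoid to the algebraic group $\GL_n(R\oplus\fa)$. This gives a map
\[
J_\fa\colon\RG(\GL_n(R\oplus\fa),R)\to\RG(G_n,\cO(X_\fa)).
\]
It is natural in $\fa$ and preserves the grading induced by that of $\fa$, which we call the weight. We say that $J_\fa$ is a \emph{stable equivalence in weight $j$} if each cohomology group of the weight $j$ part of its cone vanishes for large $n$.

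\emph{Truncated polynomial algebras.} Let $\fa$ be the augmentation ideal of $R[t_1,\ldots,t_r]$ modulo monomials of degree greater than $N$, with $N$ large compared to $j$. In weight $j$, we may replace $G_n$ by $G_n^{(N)}$ and replace $\GL_n(R\oplus\fa)$ by $\GL_n(R\oplus\fa')$, where $\fa'=\fa/\fa^N$.

The surjective homomorphisms form an open orbit $X^\circ\subset X_\fa$ whose complement has codimension $n-r+1$. So for $n>r$ we have $\cO(X^\circ)=\cO(X_\fa)$ and $H^b(X^\circ,\cO)=0$ for $0<b<n-r$. Name the coordinates $t_1,\ldots,t_r,y_1,\ldots,y_{n-r}$, and let $H$ be the stabilizer of the point $t\mapsto t$, $y\mapsto 0$. By \eqref{eq:orbit},
\[
H^a(G_n^{(N)},\cO(X_\fa))\cong H^a(H,R)\qquad\text{for } a<n-r.
\]
The group $H$ consists of the $g$ with $g(t)\equiv t$ and $g(y)\equiv0$ modulo $(y)$. Scaling the variables $y$ contracts it onto the subgroup $\GL_{n-r}(R\oplus\fa')$ of automorphisms that fix $t$ and are linear in $y$. By Lemma~\ref{lm:degree}, this subgroup has the same cohomology as $H$.

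Both isomorphisms preserve weights, since the scaling of $\fa$ can be compensated at the chosen point by an element of $\GL_n$. Their composite with $J_\fa$ is the restriction from $\GL_n(R\oplus\fa')$ to $\GL_{n-r}(R\oplus\fa')$. Now $\GL_n(R\oplus\fa')=\GL_n\ltimes(1+M_n(\fa'))$. By Section~\ref{sec:matrices}, its cohomology in weight $j$ is computed by a complex of invariant polynomials of degree at most $j$ on tuples of matrices, and the restriction is an isomorphism for $n-r\ge j$. Thus $J_\fa$ is a stable equivalence in weight $j$.

\emph{Algebras with zero product.} We prove by induction on $j$ that the same holds when $\fa$ is concentrated in weight one. Take the truncated polynomial algebra above, and filter both complexes by the polynomial degree $d$ in the coordinates coming from $\fa$. The associated graded map is the map $J$ for the same graded vector space with zero product. In weight $j$ only the degrees $d\le j$ occur.

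For $d<j$, the graded piece is a direct summand of the weight $d$ part of $J$ for that vector space placed in weight one. It is a stable equivalence by induction. Hence so is the piece $d=j$, which is the weight $j$ part of $J$ for $R^r$ placed in weight one.

\emph{Exterior powers.} Apply this to the cosimplicial algebra $\fa=K^\bullet$ with zero product. In weight $j$, both sides are polynomial functors of degree $j$ evaluated on $E_\bullet$, so their normalizations vanish in simplicial degrees above $j$. The map of total complexes is therefore a stable equivalence. By \eqref{eq:koszul}, its target is
\[
\RG(G_n,S^j(\Omega\otimes E_\bullet))\simeq\RG(G_n,\Lambda^j\Omega)[j].
\]
The Hochschild complex of a vector group $W$ is $S(W^*\otimes K^\bullet)$. Applying \eqref{eq:koszul} twice, we see that the source is
\[
\RG(\GL_n,S^j(\mathfrak{gl}_n^*\otimes E_\bullet\otimes K^\bullet))\simeq\RG(\GL_n,S^j\mathfrak{gl}_n^*).
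\]
This complex is discrete by Section~\ref{sec:matrices}, which completes the proof.
\end{proof}

\subsection{The homology algebra}\label{sec:algebra}
From now on, $R$ is $\Z_{(p)}$ or $\F_p$. By a \emph{coefficient system} $\Psi$ we mean a functor of the power series algebra obtained from the modules $\m^a$ and $\m^a/\m^b$ by applying strict polynomial functors and tensor products, all completed in the Euler degree. Let $\Psi^\vee$ be the continuous dual. We put
\[
\bH(\Psi)=\bigoplus_{n\ge0}\bH(\Psi)_n,\qquad\bH(\Psi)_n=\RG(G_n,\omega\otimes\Psi^\vee)^\vee[-n],
\]
and call $n$ the \emph{rank}. By Lemma~\ref{lm:degree}, the part of $\Psi$ of Euler degree greater than $n$ does not contribute in rank $n$. So $\bH$ extends to complexes of coefficient systems that are bounded in each Euler degree, and it preserves quasi-isomorphisms.

The product of discs makes the stack $\coprod_nBG_n$ symmetric monoidal, and $\omega[n]$ is multiplicative for this product. The inclusions of two power series algebras into their completed tensor product give maps
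\[
\Psi\boxtimes\Psi'\to(\Psi\otimes\Psi')|_{G_a\times G_b}.
\]
Together with the K\"unneth formula, they make $\bH$ a lax symmetric monoidal functor to the derived $\infty$-category of graded $R$-modules. In particular,
\[
A=\bigoplus_{s\ge0}A_s,\qquad A_s=\bH(\Lambda^s\Omega)[s],
\]
is an $E_\infty$-algebra. We use two standard properties of such algebras \cite{Lurie}: they are closed under derived tensor products, and a connective one maps to its $H_0$. Tensor products of complexes are derived below.

Let $A_{s,j}$ be the component of $A_s$ of rank $s+j$. We call $s$ its excess and $j$ its weight. Contraction identifies $\omega\otimes(\Lambda^s\Omega)^\vee$ with $\Lambda^j\Omega$, so
\[
A_{s,j}=\RG(G_{s+j},\Lambda^j\Omega)^\vee[-j].
\]
The product is dual to restriction to the subgroups $G_a\times G_b$. We have $A_{s,0}=R\tau^s$, where $\tau$ is the canonical generator of $A_{1,0}$.

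Let $R=\Z_{(p)}$, and localize $\BB$, $\LL$, $\MM$ at $p$. Evaluation on the integral Chern classes gives a map
\[
\kappa\colon H_0(A)\to\BB[\tau].
\]
It is a ring homomorphism by the Whitney formula. Every geometric class comes from an $R$-valued functional on $H^j(G_{s+j},\Lambda^j\Omega)$, and $H_0(A_{s,j})$ maps onto the module of such functionals. By Proposition~\ref{prop:geom},
\begin{equation}\label{eq:contains}
\MM\subset\kappa(H_0(A)).
\end{equation}

By Proposition~\ref{prop:stable} and universal coefficients, for each $i\ne0$ the group $H_i(A_{s,j})$ vanishes for large $s$, and $H_0(A_{s,j})$ is torsion free for large $s$. The map $\kappa$ is a rational isomorphism by Section~\ref{sec:classes}, and it maps onto $\BB_j$ for $s\ge j$ by \eqref{eq:contains}. Hence
\begin{equation}\label{eq:colim}
\operatorname{colim}\bigl(A_{0,j}\xrightarrow{\tau}A_{1,j}\xrightarrow{\tau}\cdots\bigr)\simeq\BB_j.
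\end{equation}

\subsection{Homology with coefficients in functions}
The complex $\bH(\m)_1$ is $R[-1]$. Let $\iota$ be its generator, chosen to map to $\tau$ under $\m\to\Omega$. The next result holds in every rank, and it is what gives access to the unstable range.

\begin{proposition}\label{prop:key}
The $A_0$-module $\bH(\m^{\otimes d})$ is freely generated by $\iota^d$. If $\lambda$ has a part greater than one, then $\bH(\Gamma^\lambda\m)\simeq0$.
\end{proposition}

\begin{proof}
Let $\Psi=\Gamma^\mu\m$ and $t\ge1$. It is enough to show that
\[
\RG(G_n,\omega\otimes\Psi^\vee\otimes S^t\m^\vee)
\]
is acyclic for $t\ge2$, and that for $t=1$ evaluation at $x_n$ and restriction identify it with $\RG(G_{n-1},\omega\otimes\Psi^\vee)$. Indeed, the latter map is dual to multiplication by $\iota$. We may assume that $n\ge1$, and we work with jets of a large order $N$.

The group $G_n^{(N)}\times\Gm$ acts on the affine space $X=\m/\m^{N+1}$, the second factor by scaling. The component of $\cO(X)$ of polynomial degree $t$ is the truncation of $S^t\m^\vee$. The functions with nonzero linear part form an open orbit $X^\circ$.

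Let $\xi_1,\ldots,\xi_n$ be the coefficients of the linear part, and let $\eta$ denote the other coordinates on $X$. The $\xi_i$ have Euler degree $-1$, and the $\eta$ have Euler degree at most $-2$. The only nonzero local cohomology module of $\cO_X$ along $X\setminus X^\circ$ has a basis of monomials $\xi^{-\alpha}\eta^\beta$ with all $\alpha_i\ge1$. Such a monomial has polynomial degree $t$ when $|\beta|=|\alpha|+t$, and then its Euler degree is at most
\[
|\alpha|-2|\beta|=-|\alpha|-2t<-n.
\]
After tensoring with $\omega\otimes\Psi^\vee$, all Euler degrees are negative. So the local cohomology contributes nothing, and \eqref{eq:orbit} gives
\[
\RG(G_n,\omega\otimes\Psi^\vee\otimes S^t\m^\vee)\simeq\RG(H,\omega\otimes\Psi^\vee\otimes\chi^{-t}).
\]
Here $H$ consists of the $g$ with $g(x_n)=\chi(g)x_n$ for a scalar $\chi(g)$.

Scaling $x_n$ contracts $H$ onto $G_{n-1}^{(N)}\times\Gm$. For this scaling, $\omega\otimes\chi^{-t}$ has degree $1-t$. The module $\Psi^\vee$ has non-positive degrees, and its part of degree zero is the module $\Psi^\vee$ for $n-1$ variables. Both claims now follow from Lemma~\ref{lm:degree}.
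\end{proof}

We put $\bQ(\Psi)=R\otimes_{A_0}\bH(\Psi)$, where $A_0\to R$ is the projection to rank zero. The next lemma identifies $\bQ$ with a form of Koszul duality for strict polynomial functors, compare \cite{Chalupnik,Touze}.

\begin{lemma}\label{lm:Q}
Let $F$ be a bounded complex of strict polynomial functors of degree $d$. Then $\bQ(F(\m))$ is concentrated in rank $d$, and its homology is naturally isomorphic to that of the total complex of $F(K^\bullet)$. For two such complexes, of any degrees, the product
\[
\bQ(F(\m))\otimes\bQ(F'(\m))\to\bQ((F\otimes F')(\m))
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The first and last assertions hold for the functors $\Gamma^\lambda$ by Proposition~\ref{prop:key}. They follow in general by taking finite projective resolutions.

By Proposition~\ref{prop:key} and \eqref{eq:koszul}, both $\bQ(\Gamma^\lambda\m)$ and $\Gamma^\lambda(K^\bullet)$ are $R[-d]$ for $\lambda=(1^d)$ and acyclic otherwise. An additive functor on projectives with these values is determined by the action on $R$ of the endomorphism ring $R[S_d]$ of the $d$-th tensor power. For a transposition $\sigma$, the element $1+\sigma$ factors through $\Gamma^{(2,1^{d-2})}$, so this action is by the sign. Thus $H_{-d}$ of the two constructions gives the same functor on projectives. In both cases the homology for $F$ is computed by applying this functor to a projective resolution of $F$.
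\end{proof}

\subsection{The derived quotient by the part of excess zero}

\begin{proposition}\label{prop:indec}\leavevmode
\begin{enumerate}
\item For $R=\Z_{(p)}$, the complex $R\otimes_{A_0}A_1$ is discrete. Its homology is $R$ in weight $0$, is $R/p$ in each weight $p^k-1$ with $k\ge1$, and is zero in other weights.
\item The algebra $H_\bullet(\F_p\otimes_{A_0}A)$ is generated by its part of excess one. In each excess, weight, and homological degree, it has the same dimension as
\[
\F_p[e_0,e_1,e_2,\ldots]\otimes\Lambda(\sigma_1,\sigma_2,\ldots),
\]
where $e_k$ and $\sigma_k$ have excess $1$, weight $p^k-1$, and homological degrees $0$ and $1$ respectively.
\item The products $\bQ(\Omega)^{\otimes s}\to\bQ(\Omega^{\otimes s})$ are quasi-isomorphisms.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be $\Lambda^s$ or the $s$-th tensor power. In each Euler degree, $\Br_\bullet(\m)\to\Omega$ is a homotopy equivalence of simplicial $R$-modules. So $F(\Br_\bullet(\m))$ is a resolution of $F(\Omega)$ by polynomial functors of $\m$. Only the last face map uses the product of $\m$, and it does not raise the polynomial degree $d$. We obtain an increasing filtration by $d$. Its associated graded object is the same construction for $\m$ with zero product.

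By Lemma~\ref{lm:Q}, the graded piece of degree $d$ contributes to $\bQ$ only in rank $d$. That lemma therefore gives (3). It also identifies the homology of $\bQ(F(\Omega))$, naturally in $F$, with that of the total complex of $F(\Br_\bullet(K^\bullet))$. Here $K^\bullet$ has zero product and is placed in rank one. The normalized double complexes that occur are bounded in each rank.

By \eqref{eq:koszul}, the map of cosimplicial algebras $\Gamma^{\ge1}(K^\bullet)\to K^\bullet$ is a homotopy equivalence of graded cosimplicial modules; this is familiar from the theory of the graded circle \cite{MRT}. We may therefore replace $\Br_\bullet(K^\bullet)$ by
\[
Y=\Br_\bullet(\Gamma^{\ge1}(K^\bullet)).
\]
The divided power algebra on one generator is the complete intersection
\[
\Gamma(R)=R[y_0,y_1,\ldots]/(y_{k-1}^p-pu_ky_k\colon k\ge1),
\]
where $y_k$ has rank $p^k$ and the $u_k$ are units. Let $D_\bullet$ be its Andr\'e--Quillen homology. For $R=\Z_{(p)}$, only $D_0$ is nonzero, and $D_0=Ry_0\oplus\bigoplus_{k\ge1}(R/p)y_k$. For $R=\F_p$, the space $D_0$ is one-dimensional in each rank $p^k$ with $k\ge0$, the space $D_1$ is one-dimensional in each rank $p^k$ with $k\ge1$, and there is nothing else.

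Since $\Gamma$ takes sums to tensor products, the Andr\'e--Quillen homology of $\Gamma(W)$ is additive in $W$. So the simplicial homology of $Y$ is $D_\bullet\otimes K^\bullet$, and the homology of its total complex is $D_\bullet[-1]$. This proves (1).

Now let $R=\F_p$, and let $Y'$ be the kernel of $Y\to D_0\otimes K^\bullet$. Truncation in the simplicial direction connects $Y'$ to $D_1\otimes K^\bullet\otimes E_\bullet$ by maps that are simplicial homotopy equivalences in each cosimplicial degree. The subobject $Y'$ induces filtrations on $Y^{\otimes s}$ and $\Lambda^sY$. By \eqref{eq:koszul}, the associated graded object of $\Lambda^sY$ has homology
\[
\bigoplus_{a+b=s}S^aD_0[-a]\otimes\Lambda^bD_1,
\]
and the homology of the associated graded object of $Y^{\otimes s}$ maps onto it.

The spectral sequence of $Y$ degenerates for degree reasons. Hence so does that of $Y^{\otimes s}$, and by surjectivity so does that of $\Lambda^sY$. This gives the dimensions in (2), and it shows that $\bQ(\Omega^{\otimes s})\to\bQ(\Lambda^s\Omega)$ is surjective on homology. Together with (3), this proves generation in excess one.
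\end{proof}

\subsection{The class of a hyperplane in $\mathbb{P}^p$}
We shall need to know that the generator of weight $p-1$ in Proposition~\ref{prop:indec} comes from the homology of $A$ itself.

Let $X=\mathbb{P}^p$, and let $\Psi$ be a coefficient system of finite rank. The cup product and the trace $\RG(X,\omega_X)\to R[-p]$ give a natural map $\RG(X,\Psi_X)\to\bH(\Psi)_p$. Let $\gamma\in H_0(A_{1,p-1})$ be the image of the hyperplane class $h\in H^1(X,\Omega^1_X)$. Up to sign, $\kappa(\gamma)$ is the geometric class of $(\mathbb{P}^p,\cO(1))$.

\begin{lemma}\label{lm:Pp}
The class $\gamma$ does not belong to $\tau H_0(A_{0,p-1})$.
\end{lemma}

\begin{proof}
It is enough to prove this over $\F_p$. We work in rank $p$, and hence modulo $\m^{p+1}$. Multiples of $\tau$ by elements of $A_0$ come from $\bH(\m)$. So it suffices to show that $\partial\gamma\ne0$, where $\partial$ is the connecting map of $0\to\m^2\to\m\to\Omega\to0$.

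Let $g_{ab}$ be transition functions of $\cO(1)$. The bundle $\m_X$ is the truncated ideal of the diagonal, and $1+y_{ab}=\mathrm{pr}_2^*g_{ab}/\mathrm{pr}_1^*g_{ab}$ is a multiplicative cocycle with values in $1+\m_X$. The cochain $\sum_{0<i<p}(-1)^{i-1}y_{ab}^i/i$ lifts the cocycle $d\log g_{ab}$ representing $h$. Up to sign, its coboundary is $C(y_{ab},y_{bc})$, where
\[
C(y,y')=\frac{(y+y')^p-y^p-y'^p}{p}.
\]
The polynomial $C$ defines a nonzero class in $H^2(S^p(K^\bullet))$, since the coboundary of $y^p$ vanishes.

The cocycle $d\log g_{ab}$ is a map from $K^\bullet$ to the cosimplicial \v{C}ech complex of $\Omega^1_X$. For strict polynomial functors $F$ of degree $p$, it gives maps
\[
H^i(F(K^\bullet))\to H^i(X,F(\Omega^1_X))\to H_{-i}\bH(F(\Omega))_p=H_{-i}\bH(F(\m))_p,
\]
which commute up to sign with connecting maps. Both ends vanish for $F=\Gamma^\lambda$ with $\lambda\ne(1^p)$. For the tensor power both are one-dimensional and concentrated in $i=p$, and the composite is multiplication by $\pm\int_Xh^p\neq0$. By finite projective resolutions, the composite is an isomorphism for all $F$. Therefore $\partial\gamma$ is the image of a nonzero element of $H_{-2}\bH(\m^p)_p=H_{-2}\bH(S^p\Omega)_p$.

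It remains to see that $\bH(\m^p)_p\to\bH(\m^2)_p$ is a quasi-isomorphism, for which we show that $\bH(S^a\Omega)_p\simeq0$ for $2\le a<p$. By Proposition~\ref{prop:indec}(3), $\bQ(S^a\Omega)$ is the summand of $S_a$-coinvariants in $\bQ(\Omega)^{\otimes a}$. In ranks at most $p$ this tensor power is $\F_p[-1]^{\otimes a}$, on which $S_a$ acts by the sign. So $\bQ(S^a\Omega)$ is acyclic in these ranks, and by Nakayama's lemma so is $\bH(S^a\Omega)$.
\end{proof}

\subsection{The integral Gelfand--Fuks theorem}
We can now prove our main result.

\begin{theorem}\label{th:main}
Let $0\le j\le n$. Over $\Z$, we have $H^i(G_n,\Lambda^j\Omega)=0$ for $i\neq j$, and $H^j(G_n,\Lambda^j\Omega)$ is the lattice in $\Q[c]_j$ dual to $\MM_{n-j,j}$. This lattice consists of the polynomials on which all geometric classes of excess $n-j$ take integer values. The cohomology over any commutative ring is obtained by extension of scalars.
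\end{theorem}

\begin{proof}
Geometric classes take integer values on integral cohomology classes, and $\MM_{n-j,j}$ is spanned by geometric classes. So the second assertion follows from the first. The third follows from the first by base change.

To prove the first assertion, we fix a prime $p$ and work over $R=\Z_{(p)}$. We show by induction on $w$ that, for all $s$, the complex $A_{s,w}$ is discrete and $\kappa$ identifies its homology with $\MM_{s,w}$. This is clear for $w=0$. Let $w>0$, and assume the claim in smaller weights. In the rest of the proof, all components of weight greater than $w$ are discarded.

Let $h\ge0$ be the largest integer with $p^h-1<w$. We call $w$ \emph{special} if $w=p^{h+1}-1$.

\smallskip
\emph{Step 1: removing the unknown component $A_{0,w}$.}
By induction, the quotient of $A_0$ by its component of weight $w$ is the discrete ring $\oL=\LL/\LL_w$. Consider the $E_\infty$-algebra $\oA=\oL\otimes_{A_0}A$. It agrees with $\MM$ in weights less than $w$, and there are exact triangles
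\begin{equation}\label{eq:triangle}
A_{0,w}\xrightarrow{\tau^s}A_{s,w}\to\oA_{s,w}.
\end{equation}
We have $\F_p\otimes_{\oL}\oA\simeq\F_p\otimes_{A_0}A$, which is connective by Proposition~\ref{prop:indec}. All components of $\oA$ are perfect over $R$, so Nakayama's lemma shows that $\oA$ is connective. We obtain a map of algebras
\begin{equation}\label{eq:compare}
H_\bullet(\F_p\otimes_{\oL}\oA)\to\operatorname{Tor}^{\oL}_\bullet(\F_p,H_0(\oA)),
\end{equation}
which is bijective in degree $0$ and surjective in degree $1$.

\smallskip
\emph{Step 2: a presentation of $H_0(\oA)$.}
Send $e_k$ to $\tau\ell_k$ for $k\le h$. If $w$ is special, introduce one more variable $e'$ and send it to an element of $H_0(\oA_{1,w})$ lifting a generator of the module $R/p$ of Proposition~\ref{prop:indec}(1). By Proposition~\ref{prop:indec}(2), the resulting map from the polynomial ring over $\oL$ to $H_0(\oA)$ is an isomorphism modulo the maximal ideal of $\oL$. So it is onto, and the reduction of its kernel is $\operatorname{Tor}_1^{\oL}(\F_p,H_0(\oA))$.

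By \eqref{eq:compare} and Proposition~\ref{prop:indec}(2), the kernel is generated as an ideal by elements of excess one, with at most one generator in each weight $p^k-1$, $k\ge1$, and none in other weights. In weights less than $w$ we can take $r_1,\ldots,r_h$, by Proposition~\ref{prop:pres}. If $w$ is special, Proposition~\ref{prop:indec}(1) shows that there is a last generator of the form
\[
r'=pe'-\sum_{i\le h}f_ie_i.
\]
We lift the coefficients $f_i$ to $\LL$. Put $\MM'=\MM^h[e']/(r')$ if $w$ is special, and $\MM'=\MM^h$ otherwise. We have shown that $H_0(\oA)=\MM'/\LL_w\MM'$.

\smallskip
\emph{Step 3: the algebra $\oA$ is discrete.}
The ring $\MM^h$ is a domain by Proposition~\ref{prop:pres}, so $r'$ is not a zero divisor in $\MM^h[e']$. Hence the Koszul complex of the relations is an $\LL$-free resolution of $\MM'$. The map $\MM^h\to\MM'$ is injective, because it becomes an isomorphism after inverting $p$. In particular, each map $\tau^s\colon\LL_w\to\MM'_{s,w}$ is injective. It follows that the Koszul complex remains a resolution after base change to $\oL$.

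All relations vanish modulo the maximal ideal of $\oL$. So the target of \eqref{eq:compare} is the tensor product of the polynomial algebra on the generators with the exterior algebra on the relations. It is generated in homological degrees $0$ and $1$, so \eqref{eq:compare} is surjective. By the dimensions in Proposition~\ref{prop:indec}(2), it is bijective. Nakayama's lemma now gives $\oA\simeq H_0(\oA)$, that is,
\[
\oA_{s,w}\simeq\MM'_{s,w}/\tau^s\LL_w.
\]

\smallskip
\emph{Step 4: the map $\kappa$ is injective.}
Multiplication by $\tau$ is injective on $\MM^h$. If $w$ is special and $s\ge1$, the quotient $\MM'_{s,w}/\MM^h_{s,w}$ is $R/p$, generated by $\tau^{s-1}e'$. So in all cases the maps $\tau\colon\oA_{s,w}\to\oA_{s+1,w}$ are injective.

By \eqref{eq:triangle}, the cones of the maps $\tau\colon A_{s,w}\to A_{s+1,w}$ are discrete. By \eqref{eq:colim}, so is the cone of $A_{s,w}\to\BB_w$. Thus $A_{s,w}$ can have homology only in degrees $0$ and $-1$, and $\kappa$ is injective on $H_0(A_{s,w})$. In view of \eqref{eq:contains}, we may write
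\[
\MM_{s,w}\subset H_0(A_{s,w})\subset\BB_w.
\]

\smallskip
\emph{Step 5: the generator of special weight.}
Suppose that $w$ is special. We claim that the image of $\tau\ell_{h+1}$ in $\oA_{1,w}$ does not lie in the submodule $\MM^h_{1,w}/\tau\LL_w$ of index $p$.

Let $h=0$. If the claim failed, $\tau\ell_1$ would belong to $\tau H_0(A_{0,w})$ by \eqref{eq:triangle}. The same would then hold for all of $\MM_{1,p-1}=\tau\LL_{p-1}+R\tau\ell_1$. This group contains $\gamma$ by Proposition~\ref{prop:geom}, which contradicts Lemma~\ref{lm:Pp}.

Let $h\ge1$. Taking the coefficient of $e_h$ modulo $p$ is a well-defined map $\MM^h_{1,w}/\tau\LL_w\to\LL/p$. By \eqref{eq:haz}, it sends $p\tau\ell_{h+1}$ to $v_1^{p^h}\ne0$. So $p\tau\ell_{h+1}$ is not divisible by $p$ in this submodule, and the claim follows.

We may therefore take $e'=\tau\ell_{h+1}$ in Step 2. The relation $r_{h+1}$ then holds in $H_0(\oA)$. Its coefficient of $e'$ is $p$, so we may take $r'=r_{h+1}$.

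\smallskip
\emph{Step 6: conclusion.}
Whether or not $w$ is special, we now have $\MM'=\MM$, and the composite
\[
\MM_{s,w}\subset H_0(A_{s,w})\to\oA_{s,w}=\MM_{s,w}/\LL_w
\]
is the canonical projection. In particular, the second map is onto. By \eqref{eq:triangle}, the maps $H_{-1}(A_{0,w})\to H_{-1}(A_{s,w})$ are bijective for all $s$, and by \eqref{eq:colim} these groups vanish.

For $s\ge w$ we have $H_0(A_{s,w})=\MM_{s,w}=\BB_w$, so the kernel $H_0(A_{0,w})$ of the second map is $\LL_w$. It follows that $H_0(A_{s,w})=\MM_{s,w}$ for every $s$. This completes the induction.
\end{proof}

\subsection{Applications to Chern classes in positive characteristic}

\begin{corollary}\label{cor:range}
Let $0\le j\le n$. Over a field of characteristic $p$, the dimension of $H^j(G_n,\Lambda^j\Omega)$ is the number of partitions of $j$. The dimension of the subspace spanned by monomials in Chern classes is the number of those partitions that have at most $n-j$ parts of the form $p^k-1$. These monomials form a basis if and only if $n\ge\lfloor pj/(p-1)\rfloor$. Over $\Z$, they form a basis if and only if $n\ge2j$.
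\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{th:main}. The dimension of the span is the rank of the map $\MM_{n-j,j}/p\to\BB_j/p$. By \eqref{eq:haz} and induction, every $v_k$ is divisible by $p$ in $\BB_{(p)}$. So the image has a basis consisting of the monomials in the $a_i$ and the $\ell_k$, $k\ge1$, with at most $n-j$ factors $\ell_k$. The largest number of such factors in a monomial of weight $j$ is $\lfloor j/(p-1)\rfloor$, which gives the remaining assertions.
\end{proof}

The classes that are not polynomials in Chern classes can be seen on familiar varieties.

\begin{corollary}\label{cor:detect}
Over any commutative ring, a nonzero class in $H^\bullet(G_n,\Lambda^j\Omega)$ takes a nonzero value on some $n$-dimensional product of projective spaces and Milnor hypersurfaces.
\end{corollary}

\begin{proof}
Such a class is a nonzero homomorphism from $\MM_{n-j,j}$ to the ground ring. By the proof of Proposition~\ref{prop:geom}, that group is spanned by geometric classes of these products.
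\end{proof}

\begin{example}
The group $H^1(G_n,\Omega)$ is generated by $c_1/2$ for $n=1$ and by $c_1$ for $n\ge2$. The group $H^2(G_n,\Lambda^2\Omega)$ has a basis consisting of $c_2$ and
\[
\frac{c_1^2+c_2}{12}\ \text{ for } n=2,\qquad \frac{c_1^2+c_2}{2}\ \text{ for } n=3,\qquad c_1^2+c_2\ \text{ for } n\ge4.
\]
Thus, for every smooth morphism $X\to S$ of relative dimension three in characteristic two, proper or not, we have $c_1^2+c_2=0$ in $H^2(X,\Omega^2_{X/S})$. The reduction of the class $(c_1^2+c_2)/2$ is not a polynomial in Chern classes, and it is nonzero on $\mathbb{P}^3$, where $c_1^2+c_2=22h^2$.
\end{example}

\section{Discussion of results and perspectives}\label{sec:discussion}

\subsection{Local formulas for genera}
For $j=n$, Theorem~\ref{th:main} says that every homomorphism from $\LL_n$ to a commutative ring $R$ is obtained by integrating a unique universal class defined over $R$. This applies to the Todd genus over $\Z$, and also to invariants with values in $\Z/p^a$ that are defined by dividing a Chern number by a power of $p$. Our proof does not produce the cocycles. Since $\MM$ is generated over $\LL$ by the coefficients of the homomorphism $\tau\log$ from the universal formal group to the additive group, one may hope to construct them directly from such a homomorphism.

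\subsection{Other tensor coefficients}
In characteristic zero, the stable cohomology of $G_n$ is known for all tensor coefficients \cite{FuksStable}. We have treated only the exterior powers of $\Omega$. Proposition~\ref{prop:key} and Lemma~\ref{lm:Q} apply equally to the modules $\omega\otimes F(\Omega)^\vee$, where $F$ is any strict polynomial functor. However, our proof of concentration in one degree rests on the regularity of the particular sequence $r_1,r_2,\ldots$, and we make no such claim for other $F$. It would be interesting to determine the modules $\bH(F(\Omega))$ over the Lazard ring.

\end{document}
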